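\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cro}{Corollary}
\theoremstyle{definition}
\newtheorem*{exam*}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vdet}{V_{\mathrm{det}}}
\newcommand{\Vall}{V_{\mathrm{all}}}

\title{\Large\bfseries How Much Is Lost by Delegating?\\ Lotteries, Money, and Many Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal relies on a biased agent to choose a vector of decisions under quadratic losses. We bound what she loses by offering him a set of permitted actions instead of an arbitrary mechanism. Without a prior, one deterministic set comes within a factor of four of the best mechanism with lotteries, money burning, and bonuses. Bonuses can at most halve her loss, state by state and hence under every prior, and this factor is sharp. Both results hold in any dimension and for any bias. When the bias is smooth and decisions are numerous, random delegation matches every stochastic mechanism in every state, up to a vanishing fraction of the squared bias. An exact match can fail with three or more decisions, even for a constant bias.
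\end{abstract}

\section{Introduction}

A firm that lets a division manager choose investments in several projects usually does so by telling him which plans are allowed. It could do more. It could pay him a bonus for a modest plan, impose a costly review on an ambitious one, or answer his proposal with a lottery. The theory of delegation largely sets these instruments aside and studies the list of allowed plans. How much does this restriction cost?

The known answers come from solving particular problems. For a principal without a prior, He et al.\ (2026) find the optimal mechanism for one decision and a nonnegative monotone bias. They then show that a lottery over delegation sets implements it. Their argument uses the order of the real line at every step. With several decisions that order is gone, and the optimal mechanism is known only in special cases.

We answer the question without solving for the optimum. Starting from an arbitrary mechanism, we build a delegation rule that does nearly as well. The state space is an arbitrary compact set, so the bias may change direction, jump, or be unknown to the principal. There are three results.

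First, a principal without a prior loses at most a factor of four by using one deterministic delegation set. The benchmark is the best mechanism that combines lotteries, money burning, and bonuses. The factor does not depend on the number of decisions or on the bias, and it cannot be lowered below $144/49\approx2.94$. The result is special to worst-case evaluation: under a prior, the gain from lotteries can exceed any constant factor.

Second, money can at most halve the principal's loss when the agent has limited liability. Every contract that pays bonuses can be replaced by a delegation set whose loss is at most twice as large \emph{in every state}. The bound therefore holds for every prior and every ambiguity set. It is sharp even with one decision and a constant bias.

Third, with many decisions, delegation loses almost nothing against stochastic mechanisms. If the bias is smooth, random delegation does as well as any such mechanism in every state, up to a fraction of the squared bias that vanishes with the number of decisions. Nothing is assumed about the dependence among the decisions' states. For a Bayesian principal, a deterministic set suffices. Some error is unavoidable: the equality of values in He et al.\ (2026) can fail with three or more decisions.

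The first two results come from one construction. Record the payoff that a mechanism promises to each type. Then permit every action that no type prefers to his promise by more than a fixed allowance. One might fear that a type will now choose a permitted action far from his original assignment. But mixing a little of a distant action into his assignment creates much variance while barely moving the mean. This yields a permitted action near the assignment that he likes at least as much.

The third result comes from the geometry of high dimension. The surface of a random union of large balls passes very close to any given point with high probability. The principal places the permitted actions slightly inside the balls. The depth of an action then costs both parties as the standard deviation of a lottery would.

\paragraph{Related Literature.}
Delegation with a known prior goes back to Holmstr\"om (1984), Melumad and Shibano (1991), and Alonso and Matouschek (2008). Goltsman et al.\ (2009), Kov\'a\v{c} and Mylovanov (2009), and Amador and Bagwell (2013) give conditions under which lotteries or money burning do not help with one decision. Krishna and Morgan (2008) study transfers under limited liability and compare optimal contracts with delegation in a one-dimensional model. We know of no earlier bound on the value of these instruments that is uniform over state spaces, biases, and dimensions.

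The closest papers are He et al.\ (2026) and McGovern, Napp, and Zheng (2026). The latter allows a monotone bias that changes sign. It also shows that separate treatment of several decisions is optimal under a symmetry condition. Alonso, Gan, and Hu (2026) show that convex sets are optimal, and transfers useless, when the principal does not know how the agent trades off losses. Here she knows these trade-offs, and both lotteries and transfers can help.

For several decisions and a known prior, Kleiner (2026) characterizes optimal mechanisms by duality. We use his description of feasible indirect utilities. Koessler and Martimort (2012) show that distorting one decision can substitute for a transfer, an idea that our random construction builds on. Jackson and Sonnenschein (2007) and Frankel (2016) approach the first best by linking many independent decisions. Our states may be perfectly correlated, so the first best is generally out of reach and the benchmark is the second best. Chen et al.\ (2019) obtain an exact equivalence of stochastic and deterministic mechanisms, but it requires several agents.

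Two technical ideas have precedents elsewhere. A menu of lotteries divides types according to a power diagram (Aurenhammer 1987), and our mixtures are the convex combinations of spheres used by Edelsbrunner (1999). The step that protects the principal from small errors in the agent's payoff resembles the price discounts of Madar\'asz and Prat (2017).

\paragraph{Organization.}
Section~\ref{sec:model} describes the model. Section~\ref{sec:det} gives the guarantees of deterministic delegation, and Section~\ref{sec:random} treats random delegation over many decisions. Section~\ref{sec:ext} allows more general preferences, and Section~\ref{sec:conc} concludes. All proofs are in the Appendix.

\section{Model}\label{sec:model}

\paragraph{Environment.}
The action is a vector $a\in\R^n$. A state is a pair $k=(\theta,t)$, where $\theta$ is the principal's ideal action and $t$ is the agent's. Their losses are $|a-\theta|^2$ and $|a-t|^2$, with $|\cdot|$ the Euclidean norm. Only the agent observes the state. It lies in a nonempty compact set $K\subset\R^n\times\R^n$. We call $t$ the agent's \emph{type} and write $T$ for the set of types. The \emph{bias} is $t-\theta$, and we assume $\beta=\max_K|t-\theta|>0$. The baseline model of He et al.\ (2026) is $K=\{(\theta,\theta+b):\theta\in[0,1]\}$.

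\paragraph{Delegation.}
A \emph{delegation set} is a nonempty closed set $D\subset\R^n$. The agent chooses a point of $D$ nearest to $t$, breaking ties in the principal's favor.\footnote{Since $K$ is compact, the best responses form a compact set, so compact delegation sets would suffice.} We call her loss \emph{regret} and denote it by $R(D,k)$. A \emph{random delegation rule} $\Psi$ draws the set before the agent chooses, and $R(\Psi,k)$ is the expected regret.

\paragraph{Mechanisms.}
A general mechanism answers each report with a lottery over three things: an action, an amount of burned surplus that both parties lose, and a nonnegative bonus that the principal pays the agent. Let $y$ be the mean action, $\tau$ the total variance of the action plus expected burning, and $m$ the expected bonus. The agent loses $|y-t|^2+\tau-m$, and the principal loses $|y-\theta|^2+\tau+m$.

Lowering $\tau$ and $m$ by the same amount leaves the agent indifferent and helps the principal, so we may assume that one of them is zero. With $\sigma=\tau-m$, an \emph{outcome} is then a pair $(y,\sigma)\in\R^n\times\R$. The agent's loss and the principal's regret are
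\[
\ell_{y,\sigma}(t)=|y-t|^2+\sigma
\qquad\text{and}\qquad
|y-\theta|^2+|\sigma|.
\]
A \emph{mechanism} $M$ is a Borel map $k\mapsto(y_k,\sigma_k)$ that is incentive compatible:
\[
\ell_{y_k,\sigma_k}(t)\le \ell_{y_{k'},\sigma_{k'}}(t)
\qquad\text{for all }k=(\theta,t)\in K\text{ and }k'\in K.
\]
We write $R(M,k)$ for its regret and $L(t)$ for the agent's loss under truthful reporting. The mechanism is \emph{stochastic} if $\sigma_k\ge0$ for all $k$, in which case lotteries alone implement it. It is a \emph{contract} if $\sigma_k\le0$ for all $k$, in which case it uses deterministic actions and bonuses.

\paragraph{Robust Design.}
The principal has a nonempty set $\cF$ of distributions on $K$ and minimizes the supremum over $\cF$ of expected regret. She is \emph{Bayesian} if $\cF$ is a singleton. She \emph{has no prior} if $\cF=\Delta(K)$, and then she minimizes the largest statewise regret. Let $\Vdet$, $V_D$, $V^*$, and $\Vall$ denote the infimum of her objective over delegation sets, random delegation rules, stochastic mechanisms, and all mechanisms. Then
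\[
\Vall\le V^*\le V_D\le \Vdet .
\]

\section{Deterministic Delegation and Its Guarantees}\label{sec:det}

Given a mechanism $M$ and an allowance $v\ge0$, define
\begin{equation}\label{eq:Dv}
D_v=\bigl\{a\in\R^n:\ |a-t|^2\ge L(t)-v\ \text{ for every }t\in T\bigr\}.
\end{equation}
This set forbids an action exactly when some type would gain more than $v$ by taking it in place of his outcome under $M$.

\begin{thm}\label{thm:four}
If $R(M,k)\le v$ in every state, then $R(D_v,k)\le4v$ in every state. Hence, when the principal has no prior,
\[
\Vdet\le4\,\Vall
\]
for every $n$ and every $K$.
\end{thm}

The principal thus needs no transfers, no burning, and no ability to commit to a lottery in order to secure a constant share of the best guarantee. With the allowance set to zero, the same construction removes transfers.

\begin{thm}\label{thm:two}
If $M$ is a contract, then
\[
R(D_0,k)\le2R(M,k)\qquad\text{for every }k\in K.
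\]
If $M$ is any mechanism, there is a stochastic mechanism $M'$ with $R(M',k)\le2R(M,k)$ for every $k\in K$. Hence $V^*\le2\Vall$ for every $\cF$.
\end{thm}

Because the comparison holds state by state, $D_0$ can be built from the contract alone, without knowing the beliefs that led the principal to choose it.

\begin{exam*}
Let $\theta\in[0,1]$ and $t=\theta+b$ with $b>0$. The contract that takes action $\theta$ and pays $2b(1-\theta)$ is incentive compatible. The inequality in \eqref{eq:Dv} with $v=0$ becomes $(a-\theta)^2+2b(1-a)\ge0$, so $D_0=(-\infty,1]\cup[1+2b,\infty)$. The agent chooses $\min\{\theta+b,1\}$. The construction turns the bonus schedule into a cap.
\end{exam*}

Both theorems follow from one lemma. Call an outcome $(x,s)$ \emph{unenvied} if $\ell_{x,s}(t)\ge L(t)$ for every $t\in T$. Let $\cU_v$ be the set of unenvied outcomes with $s\ge v$. Then $a\in D_v$ if and only if $(a,v)\in\cU_v$.

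\begin{lem}[Rounding]\label{lem:round}
Let $k=(\theta,t)\in K$ and suppose $\sigma_k\le v$. There is an action $z\in D_v$ such that $(z,v)$ minimizes the loss of type $t$ over $\cU_v$, and
\[
|z-y_k|^2\le v-\sigma_k .
\]
In particular, $z$ is a point of $D_v$ nearest to $t$.
\end{lem}

Under a contract, the lemma says that withdrawing a bonus $m$ moves the action by at most $\sqrt m$. The principal was already paying $m$, so her loss at most doubles. Without a prior, her guarantee bounds the variance of every lottery in the mechanism, so a single allowance covers all states. A Bayesian principal may instead want a large variance in a rare state. The next result shows that this difference matters and records how far the constants could be improved.

\begin{prop}\label{prop:limits}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every $n$, there is an environment with a linear bias in which a principal without a prior has $\Vdet\ge1/4$ and $V^*\le(7/24)^2$. The factor in Theorem~\ref{thm:four} therefore cannot be lowered below $144/49$.
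\item For a Bayesian principal, $\Vdet/V^*$ is unbounded over environments with $n=1$ and three states.
\item The factor two in Theorem~\ref{thm:two} cannot be lowered, even with $n=1$, a constant bias, and two states.
\end{enumerate}
\end{prop}

\section{Random Delegation over Many Decisions}\label{sec:random}

We now compare random delegation with stochastic mechanisms. Say that the bias is \emph{$A$-regular} if $t-\theta=b(t)$ on $K$ for a continuously differentiable map $b:\R^n\to\R^n$ whose Jacobian satisfies, in operator norm,
\[
\|\nabla b(s)\|\le A,\qquad \|\nabla b(s)-\nabla b(s')\|\le\frac A\beta\,|s-s'|
\qquad\text{for all }s,s'\in\R^n.
\]
A constant bias is $0$-regular. A bias that is affine in $t$ is $A$-regular with $A$ the norm of its slope. Put
\[
h=n^{-1/4},\qquad \varepsilon_n=n^{-1/4}\log^2(4n),\qquad t_h=t+h(t-\theta).
\]
The environment $K_h=\{(\theta,t_h):(\theta,t)\in K\}$ scales up the agent's bias by the factor $1+h$.

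\begin{thm}\label{thm:many}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Suppose the bias is $A$-regular. For every stochastic mechanism $M$, there is a random delegation rule $\Psi$ such that
\[
R(\Psi,k)\le R(M,k)+100(1+A)^2\beta^2\varepsilon_n\qquad\text{for every }k\in K.
\]
\item Let the bias be arbitrary. For every stochastic mechanism $M$ for $K_h$, there is a random delegation rule $\Psi$ such that
\[
R\bigl(\Psi,(\theta,t)\bigr)\le R\bigl(M,(\theta,t_h)\bigr)+360\,\beta^2\varepsilon_n\qquad\text{for every }(\theta,t)\in K.
\]
\end{enumerate}
Both statements hold under any measurable tie-breaking rule.
\end{thm}

The error is a vanishing fraction of $\beta^2$, the worst-case regret of full discretion. It does not depend on the size or shape of the state space. If each decision carries a bounded bias, then $\beta^2=O(n)$ and the error per decision tends to zero. The optimal regret per decision need not vanish. For $n$ copies of the baseline model with no prior, it does not fall with $n$ at all (McGovern, Napp, and Zheng 2026). Part~(ii) says that, with no smoothness whatever, delegation does nearly as well as any stochastic mechanism facing a slightly more biased agent.

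\begin{cro}\label{cor:values}
If the bias is $A$-regular, then for every $\cF$,
\[
V_D\le V^*+100(1+A)^2\beta^2\varepsilon_n\le 2\Vall+100(1+A)^2\beta^2\varepsilon_n .
\]
For a Bayesian principal, the same bounds hold for $\Vdet$.
\end{cro}

Without a prior, the set must be random. The environments in Proposition~\ref{prop:limits}(i) are $1$-regular with $\beta=1/2$. In them $V_D-V^*$ tends to zero, while $\Vdet-V^*$ stays bounded away from zero. The error term is also needed, and it can decay no faster than $1/n$.

\begin{prop}\label{prop:gap}
For every $n\ge3$, there is an environment with a constant bias and $\beta=3$ in which a principal without a prior has $V^*\le1$ and $V_D\ge1+1/(41n)$.
\end{prop}

We derive Theorem~\ref{thm:many} in three steps. We describe stochastic mechanisms by the agent's loss, reproduce that loss with a random set, and then recover the principal's regret from it.

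\subsection{Stochastic Mechanisms}

Let $\cL$ be the class of functions $L:\R^n\to[0,\infty)$ such that, at every $t$, some vector $p$ satisfies
\begin{equation}\label{eq:slope}
L(s)\le L(t)+p\cdot(s-t)+|s-t|^2\qquad\text{for all }s\in\R^n .
\end{equation}
We call $p$ a \emph{slope} of $L$ at $t$. As a function of $s$, the right side is $\ell_{y,\sigma}(s)$ with $y=t-p/2$ and $\sigma=L(t)-|p|^2/4$. It lies above $L\ge0$, so $\sigma\ge0$. It follows that $|p|\le2\sqrt{L(t)}$. It also follows that $\sqrt L$ is $1$-Lipschitz, being a minimum of $1$-Lipschitz functions $\sqrt{\ell_{y,\sigma}}$.

For a stochastic mechanism, extend the agent's loss to $\R^n$ by $L(s)=\inf_k\ell_{y_k,\sigma_k}(s)$. As in Kleiner (2026), $L\in\cL$, because $L\ge0$ and $L(s)-|s|^2$ is concave. In state $k=(\theta,t)$, the vector $p=2(t-y_k)$ is a slope at $t$. Writing $b=t-\theta$,
\begin{equation}\label{eq:regret}
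R(M,k)=L(t)-p\cdot b+|b|^2 .
\end{equation}
The principal gains little from imposing very large losses on the agent.

\begin{lem}[Truncation]\label{lem:trunc}
Let $L\in\cL$, $B>0$, and $\Lambda=2B\log(4n)$. There is $L_1\in\cL$ with $L_1\le\Lambda^2$ and the following property. For every $t$ and every slope $p$ of $L$ at $t$, some slope $p_1$ of $L_1$ at $t$ satisfies
\[
L_1(t)-p_1\cdot b\le L(t)-p\cdot b+B^2/n\qquad\text{whenever }|b|\le B .
\]
\end{lem}

\subsection{Implementation by Random Delegation}

Under a delegation set, the agent's loss is his squared distance to the set. In high dimension, averages of such functions approximate every bounded member of $\cL$.

\begin{lem}[Implementation]\label{lem:impl}
Let $L\in\cL$ satisfy $L\le\Lambda^2$. There is a random delegation set $D$ such that, for every $t\in\R^n$,
\[
L(t)-\frac{12\Lambda^2}{\sqrt n}\le\E\bigl[\dist(t,D)^2\bigr]\le L(t)+\frac{5\Lambda^2}{\sqrt n}.
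\]
\end{lem}

The construction scatters balls of radius $\Lambda\sqrt n$ so that a given point lies in one ball on average. The distance from a given type to the nearest center then differs from this radius by only about $\Lambda/\sqrt n$. For types on the surface of one ball, the loss from a lottery is proportional to the loss from a single action inside the ball. The constant of proportionality is close to one because the ball is large.

\subsection{From the Agent's Loss to the Principal's Regret}

Regret depends on the slope of $L$, which Lemma~\ref{lem:impl} does not control. We get around this with an identity. Since $t$ is a weighted average of $\theta$ and $t_h$, every $\ell=\ell_{y,\sigma}$ satisfies
\begin{equation}\label{eq:three}
\ell(\theta)=\frac{(1+h)\,\ell(t)-\ell(t_h)}{h}+(1+h)|t-\theta|^2 .
\end{equation}
For a function $L$ and a state $k=(\theta,t)$, let $S(L,k)$ be the right side of \eqref{eq:three} with $L$ in place of $\ell$. It depends on only two values of $L$. Given a menu with agent loss $L$, it is at least the regret from the choice of type $t$, and at most the regret from the choice of type $t_h$. This gives part~(ii) of Theorem~\ref{thm:many}. For part~(i), we first shift the mechanism along the bias, so that type $t_h$ is treated almost as type $t$ was.

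\section{Extensions}\label{sec:ext}

The rounding lemma needs only that the agent's payoff be linear in his type and strongly concave in the action. This is the form of payoff used by Amador and Bagwell (2013) and Kleiner (2026), with bounds on its curvature.

Let actions lie in a closed convex set $\mathcal A\subset\R^n$. In state $k=(\theta,t)$, the agent's loss is $c(a)-t\cdot a$. The function $c$ is continuous, and both $c(a)-|a|^2$ and $\kappa|a|^2-c(a)$ are convex for some $\kappa\ge1$. The principal's regret is a continuous function $r$ with
\[
|a-\theta|^2\le r(a,k)\le\kappa'|a-\theta|^2 .
\]
A unit of bonus costs her $\lambda>0$. Mechanisms may use lotteries on $\mathcal A$, burning, and bonuses as before. A contract uses deterministic actions and bonuses.

\begin{prop}\label{prop:general}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every contract, some delegation set has regret at most $\kappa'(1+1/\lambda)$ times that of the contract in every state.
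\item If the principal has no prior and $\lambda\ge1$, then $\Vdet\le\kappa'(1+\sqrt\kappa)^2\,\Vall$. If $\lambda<1$, the same holds with $\kappa+1/\lambda$ in place of $\kappa$.
\end{enumerate}
\end{prop}

The constants again do not depend on the number of decisions, the state space, or the bias. Bonuses can improve on delegation by a large factor only if they are cheap for the principal or her sensitivity to errors is very uneven.

\section{Conclusion}\label{sec:conc}

Restricting attention to delegation has a bounded cost, even where the optimal mechanism cannot be described. Bonuses are worth at most a factor of two. Without a prior, all instruments together are worth at most a factor of four. With many decisions and a smooth bias, lotteries and burning add a vanishing amount to random delegation.

Two quantitative questions remain open. The best constant in Theorem~\ref{thm:four} lies between $144/49$ and $4$. The best rate in Theorem~\ref{thm:many}(i) lies between $n^{-1}$ and $n^{-1/4}\log^2 n$. The constants in that theorem are large, so it should be read as an asymptotic statement.

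\appendix

\section{Appendix: Details of Deterministic Delegation}

\subsection{The guarantees}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Write $(y,\sigma)=(y_k,\sigma_k)$. This outcome is unenvied by incentive compatibility, so $(y,v)\in\cU_v$. The set $\cU_v$ is closed, and the loss of type $t$ has compact sublevel sets on it. Let $(x,s)$ minimize this loss over $\cU_v$. For $\omega\in[0,1]$, put
\[
z_\omega=y+\omega(x-y),\qquad s_\omega=(1-\omega)\sigma+\omega s+\omega(1-\omega)|x-y|^2 .
\]
Then $\ell_{z_\omega,s_\omega}=(1-\omega)\ell_{y,\sigma}+\omega\,\ell_{x,s}$, so $(z_\omega,s_\omega)$ is unenvied. Since $\ell_{y,\sigma}(t)=L(t)\le\ell_{x,s}(t)$, type $t$ likes it at least as much as $(x,s)$.

We have $s_0\le v\le s_1$. Let $\bar\omega$ be the smallest $\omega$ with $s_\omega=v$, and let $z=z_{\bar\omega}$. Then $(z,v)\in\cU_v$, and it is also a minimizer. For $0\le\omega<\bar\omega$, using $s\ge v$,
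\[
0>s_\omega-v\ge(1-\omega)\bigl(\sigma-v+\omega|x-y|^2\bigr).
\]
Letting $\omega\uparrow\bar\omega$ gives $\bar\omega|x-y|^2\le v-\sigma$, which also holds if $\bar\omega=0$. Therefore $|z-y|^2=\bar\omega^2|x-y|^2\le v-\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
In every state, $|y_k-\theta|^2+|\sigma_k|\le v$, so Lemma~\ref{lem:round} applies. It gives a best response $z\in D_v$ with
\[
|z-\theta|^2\le2|y_k-\theta|^2+2|z-y_k|^2\le2(v-|\sigma_k|)+2(v-\sigma_k)\le4v .
\]
Ties are broken in the principal's favor, so $R(D_v,k)\le4v$. Taking the infimum over $M$ gives $\Vdet\le4\Vall$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
In a state with $\sigma_k\le0$, Lemma~\ref{lem:round} with $v=0$ gives a best response $z\in D_0$ with
\[
|z-\theta|^2\le2|y_k-\theta|^2+2|\sigma_k|=2R(M,k).
\]
This proves the claim for contracts.

For a general $M$, let $M'$ keep $(y_k,\sigma_k)$ when $\sigma_k>0$. Otherwise let it assign $(a,0)$, where $a$ is a Borel selection of the agent's choice from $D_0$. All these outcomes lie in $\cU_0$. Each is optimal in $\cU_0$ for the type who receives it. In the first case this holds because it gives him $L(t)$, and in the second case it holds by Lemma~\ref{lem:round}. So $M'$ is a stochastic mechanism, and $R(M',k)\le2R(M,k)$.
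\end{proof}

\subsection{Limits of the guarantees}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
(i) Let $K=\{(\theta,\theta/2):\theta=0\text{ or }1/2\le|\theta|\le1\}$ and $v=(7/24)^2$. For $\rho\in[1/2,1]$, put
\[
w(\rho)=\frac\rho3-\frac1{24\rho^2},\qquad y(\rho)=\rho-w(\rho).
\]
The function $w$ increases from $0$ to $7/24$ and satisfies $\rho w'=\rho-2w$. The function $y$ is nondecreasing, with $y(1/2)=1/2$. Assign $(0,v)$ to $\theta=0$. Assign $\bigl(y(\rho)u,\,v-w(\rho)^2\bigr)$ to $\theta=\rho u$, where $|u|=1$. Regret is $v$ in every state.

To check incentives, consider type $t=su$ with $s\ge0$. Since $y>0$, the best direction to report is $u$. Along it, his loss $(y(\rho)-s)^2+v-w(\rho)^2$ has derivative $(\rho-2s)y'(\rho)$. Among nonzero reports, a type with $s\ge1/4$ therefore does best at $\rho=2s$, and type $0$ does best at $\rho=1/2$. The report $\rho=1/2$ gives loss $(s-1/2)^2+v$, and the zero report gives $s^2+v$. The former is weakly better for $s\ge1/4$, and the latter is better for $s=0$. Hence $V^*\le v$.

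Now take any $D$. If it has no point of norm at most $1/2$, regret at $\theta=0$ exceeds $1/4$. Otherwise let $\alpha u$, with $|u|=1$ and $\alpha\ge0$, have the largest norm among such points. Consider $\theta=(\alpha+1/2)u$. The closed ball of radius $1/4-\alpha/2$ around $t=\theta/2$ lies in $\{|a|\le1/2\}$, and all its points except $\alpha u$ have norm above $\alpha$. So the agent chooses $\alpha u$, and regret is $1/4$.

(ii) Let $0<\epsilon<1/4$. Give the state $(0,0)$ probability $\epsilon^2$, and split the rest equally between the states $\pm(1,1/2-\epsilon)$. Assigning $(0,2\epsilon)$ to the first state and $(\pm1,0)$ to the others is incentive compatible. Its expected regret is $2\epsilon^3$.

Given $D$, let $a$ be the choice of type $0$. By symmetry we may take $a\ge0$. If $a\ge1/4$, expected regret is at least $\epsilon^2/16$. If $a<1/4$, type $t=1/2-\epsilon$ has an action within distance $t$, so he chooses at most $1-2\epsilon$. Expected regret is then at least $2\epsilon^2(1-\epsilon^2)\ge\epsilon^2/16$. Thus $\Vdet/V^*\ge1/(32\epsilon)$.

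(iii) Let $\theta\in\{0,1\}$ and $t=\theta+1$, and give $\theta=0$ probability $q\in(0,1)$. The contract that assigns $(1/2,-1/4)$ to $\theta=0$ and $(1,0)$ to $\theta=1$ is incentive compatible. Its expected regret is $q/2$.

Take a stochastic mechanism with regrets $R_0$ and $R_1$, and let $y$ be its mean action at $\theta=0$. The agent at $\theta=0$ has the same preferences as the principal at $\theta=1$, so incentive compatibility gives $(y-1)^2\le R_1$. Also $y^2\le R_0$. Hence $\sqrt{R_0}+\sqrt{R_1}\ge1$. By Cauchy--Schwarz, $qR_0+(1-q)R_1\ge q(1-q)$. The ratio to the contract is at least $2(1-q)$, and $q$ can be arbitrarily small.
\end{proof}

\section{Appendix: Construction of the Random Delegation Rule}

\subsection{Truncation}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
Let $\eta=1/n$, and let $x_*>0$ solve $\eta\sinh x_*=2x_*$. Then $x_*>2$, since $\sinh(x)/x$ is increasing and is below $2$ at $x=2$. Comparing power series gives $\sinh(x)/x\ge\cosh(x/2)\ge e^{x/2}/2$, so $x_*\le2\log(4n)$. Put $z_*=B^2x_*^2\le\Lambda^2$ and
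\[
u(z)=\begin{cases}\eta B^2\bigl(\cosh(\sqrt z/B)-1\bigr),&0\le z\le z_*,\\[2pt] u(z_*)+z-z_*,&z>z_*.\end{cases}
\]
On $[0,z_*]$ we have $u'(z)=\eta\sinh(x)/(2x)$ with $x=\sqrt z/B$. So $u$ is convex and continuously differentiable, with $0\le u'\le1$. Moreover,
\begin{equation}\label{eq:u}
2B\sqrt z\,u'(z)\le u(z)+\eta B^2\qquad\text{for all }z\ge0 .
\end{equation}
On $[0,z_*]$ this is $\sinh\le\cosh$. Beyond $z_*$, the left side has derivative $B/\sqrt z<1$ and the right side has derivative one.

The function $g(z)=z-u(z)$ is concave, with $0\le g'\le1$ and $0\le g\le\Lambda^2$. Let $L_1=g\circ L$. Concavity and \eqref{eq:slope} show that $p_1=g'(L(t))\,p$ is a slope of $L_1$ at $t$, so $L_1\in\cL$. With $z=L(t)$,
\[
\bigl[L_1(t)-p_1\cdot b\bigr]-\bigl[L(t)-p\cdot b\bigr]=-u(z)+u'(z)\,p\cdot b\le\eta B^2,
\]
by $|p|\le2\sqrt z$ and \eqref{eq:u}.
\end{proof}

\subsection{The random set}

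\begin{proof}[Proof of Lemma~\ref{lem:impl}]
Rescale so that $\Lambda=1$. Put $r=\sqrt n$ and $\delta=4/r$. Let $N$ be a homogeneous Poisson process on $\R^n$ with one expected point in a ball of radius $r$. Write $d(s)=\dist(s,N)$ and $W(s)=(r^2-d(s)^2)_+$, where $(\cdot)_+$ is the positive part. Define
\begin{equation}\label{eq:Drandom}
D=\bigl\{x:\ (1+\delta)|x-s|^2\ge L(s)-\delta W(s)\ \text{ for all }s\in\R^n\bigr\}.
\end{equation}
By continuity it is enough to impose the inequality at rational $s$, so $D$ is a random closed set. For a fixed $t$, the variable $\xi=(d(t)/r)^n$ is exponential with mean one.

We first show that
\begin{equation}\label{eq:inside}
d(t')\le r\quad\Longrightarrow\quad\dist(t',D)^2\le L(t').
\end{equation}
In particular, $D$ is nonempty. Choose $c\in N$ with $|t'-c|\le r$. Choose $\ell=\ell_{y,\sigma}\ge L$ with $\sigma\ge0$ and $\ell(t')=L(t')$. For $\mu\in[0,\delta]$, let
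\[
Q_\mu(s)=\ell(s)+\mu\bigl(|s-c|^2-r^2\bigr).
\]
The minimum of $Q_0$ is $\sigma\ge0$. Since $r\ge1$, there is a point $s$ with $|s-t'|\le1$ and $|s-c|\le r-1$. At this point $\ell(s)\le4$, because $\sqrt\ell$ is $1$-Lipschitz and $\ell(t')\le1$. Hence $Q_\delta(s)\le4-\delta(2r-1)\le0$.

The minimum of $Q_\mu$ is continuous in $\mu$, so it is zero for some $\mu\in[0,\delta]$. For this $\mu$ there is an $x$ with $Q_\mu(s)=(1+\mu)|x-s|^2$ for all $s$. Since $|s-c|\ge d(s)$,
\[
(1+\delta)|x-s|^2\ge Q_\mu(s)\ge L(s)-\delta W(s).
\]
So $x\in D$. Finally, $|x-t'|^2\le Q_\mu(t')\le L(t')$, which proves \eqref{eq:inside}.

For the upper bound, fix $t$ and let $Z=(d(t)-r)_+$. There is a point $t'$ with $|t-t'|=Z$ and $d(t')\le r$. By \eqref{eq:inside} and the Lipschitz property of $\sqrt L$,
\[
\dist(t,D)\le Z+\sqrt{L(t')}\le\sqrt{L(t)}+2Z .
\]
Concavity gives $Z=r(\xi^{1/n}-1)_+\le(\xi-1)_+/\sqrt n$. The first two moments of $(\xi-1)_+$ are $1/e$ and $2/e$. Since $L\le1$,
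\[
\E\bigl[\dist(t,D)^2\bigr]\le L(t)+\frac4{e\sqrt n}+\frac8{en}\le L(t)+\frac5{\sqrt n}.
\]

For the lower bound, \eqref{eq:Drandom} and $L\le1$ give $\dist(t,D)^2\ge L(t)-\delta-\delta W(t)$. We have $W(t)=n(1-\xi^{2/n})_+\le2(-\log\xi)_+$, and
\[
\E\bigl[(-\log\xi)_+\bigr]=\int_0^\infty\Pr(\xi<e^{-z})\,dz\le1 .
\]
Hence $\E[\dist(t,D)^2]\ge L(t)-3\delta=L(t)-12/\sqrt n$.
\end{proof}

\subsection{Matching the regret}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $\widehat L\in\cL$ satisfy $\widehat L\le\Lambda^2$, and let $\Psi$ be the rule that Lemma~\ref{lem:impl} gives for it. Any best response $a$ of type $t$ satisfies $|a-t|=\dist(t,D)$ and $|a-t_h|\ge\dist(t_h,D)$. Apply \eqref{eq:three} to the outcome $(a,0)$ and take expectations. Since $5(1+h)+12\le22$,
\begin{equation}\label{eq:key}
R(\Psi,k)\le S(\widehat L,k)+\frac{22\Lambda^2}{h\sqrt n}\qquad\text{for every }k\in K .
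\end{equation}
It remains to choose $\widehat L$. In both parts, $L$ is the agent's loss under $M$.

\emph{Part (ii).} The bias in $K_h$ is at most $2\beta$. Apply Lemma~\ref{lem:trunc} with $B=2\beta$, so that $\Lambda=4\beta\log(4n)$, and set $\widehat L=L_1$. Fix $k=(\theta,t)\in K$. By \eqref{eq:regret} and Lemma~\ref{lem:trunc}, there is $\ell=\ell_{y,\sigma}\ge L_1$ with $\ell(t_h)=L_1(t_h)$ and
\[
\ell(\theta)\le R\bigl(M,(\theta,t_h)\bigr)+4\beta^2/n .
\]
By \eqref{eq:three}, $S(L_1,k)\le\ell(\theta)$. The total error in \eqref{eq:key} is thus at most $4\beta^2/n+352\beta^2\varepsilon_n\le360\beta^2\varepsilon_n$.

\emph{Part (i).} Apply Lemma~\ref{lem:trunc} with $B=\beta$, so that $\Lambda=2\beta\log(4n)\ge\beta$. Define
\[
G(s)=s-h\,b(s),\qquad \frac1\gamma=(1+hA)^2+\frac{hA\Lambda}\beta,\qquad \widehat L=\gamma\,L_1\circ G .
\]
We check that $\widehat L\in\cL$. The map $G$ is $(1+hA)$-Lipschitz, and
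\[
\bigl|G(s')-G(s)-\nabla G(s)(s'-s)\bigr|\le\frac{hA}{2\beta}|s'-s|^2 .
\]
If $q$ is a slope of $L_1$ at $G(s)$, then $|q|\le2\Lambda$, and \eqref{eq:slope} yields
\[
L_1(G(s'))\le L_1(G(s))+q\cdot\nabla G(s)(s'-s)+\gamma^{-1}|s'-s|^2 .
\]
So $\widehat L\in\cL$. Since $\gamma\le1$, we also have $\widehat L\le\Lambda^2$.

Fix $k=(\theta,t)\in K$ and write $b=b(t)$. By \eqref{eq:regret} and Lemma~\ref{lem:trunc}, $L_1$ has a slope $p_1$ at $t$ such that
\[
R_1:=L_1(t)-p_1\cdot b+|b|^2\le R(M,k)+\beta^2/n .
\]
By \eqref{eq:slope},
\[
0\le R_1\qquad\text{and}\qquad L_1(G(t))\le L_1(t)-h\,p_1\cdot b+h^2|b|^2 .
\]
Next, $|G(t_h)-t|=h|b(t)-b(t_h)|\le h^2A\beta$. Since $L_1$ is $2\Lambda$-Lipschitz,
\[
L_1(G(t_h))\ge L_1(t)-2h^2A\Lambda\beta .
\]
Substituting these bounds into the definition of $S$ gives
\[
S(L_1\circ G,k)\le R_1-h\,p_1\cdot b+(2h+h^2)|b|^2+2hA\Lambda\beta\le R_1+(5+2A)\,h\Lambda\beta .
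\]
Finally, $S(\widehat L,k)=\gamma S(L_1\circ G,k)+(1-\gamma)(1+h)|b|^2$, and $1-\gamma\le\gamma^{-1}-1\le(3A+A^2)h\Lambda/\beta$. Therefore
\[
S(\widehat L,k)\le R_1+(5+8A+2A^2)\,h\Lambda\beta\le R_1+5(1+A)^2h\Lambda\beta .
\]
By \eqref{eq:key}, $R(\Psi,k)-R(M,k)$ is at most
\[
\beta^2/n+10(1+A)^2\beta^2n^{-1/4}\log(4n)+88\beta^2\varepsilon_n\le100(1+A)^2\beta^2\varepsilon_n . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
Integrate the statewise bounds of Theorems~\ref{thm:two} and~\ref{thm:many}(i) against each distribution in $\cF$. Under a single prior, the expected regret of a random rule is an average of the expected regrets of its realized sets, so $\Vdet=V_D$.
\end{proof}

\subsection{Failure of exact implementation}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Take a unit vector $\mathbf e$, and split its orthogonal complement into two nonzero orthogonal subspaces $E_+$ and $E_-$. Let
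\[
T_\pm=\bigl\{\pm\mathbf e+\sqrt2\,u:\ u\in E_\pm,\ |u|=1\bigr\},\qquad T=T_+\cup T_-\cup\{3\mathbf e\},
\]
and let $\theta=t-3\mathbf e$. Assign $(t-2\mathbf e,0)$ to each $t\in T_+\cup T_-$, and assign $(0,1)$ to type $3\mathbf e$. Regret is one in every state.

A type $t\in T_+\cup T_-$ loses $4$ by reporting truthfully, and loses $|t|^2+1=4$ by reporting $3\mathbf e$. Any other report $t'$ gives him $|t-t'+2\mathbf e|^2\ge4$. Indeed, if $t'$ is in his own sphere, the $\mathbf e$-component of $t-t'+2\mathbf e$ has length two. If not, the orthogonal component has length two. Type $3\mathbf e$ loses $10$ by reporting truthfully and at least $16$ otherwise. Hence $V^*\le1$.

Consider the prior that gives probability $1/3$ to each of $\{3\mathbf e\}$, $T_+$, and $T_-$, and is uniform on each sphere. Below, $\E$ denotes expectation conditional on $t\in T_+\cup T_-$. Then $\E t=0$, $|t|^2=3$, and $\E(x\cdot t)^2\ge|x|^2/n$ for every $x$.

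Fix $D$, let $x$ be the choice of type $3\mathbf e$, and put $z=|x-t|$. Regret at type $3\mathbf e$ is $|x|^2$. Any other type $t$ chooses an action within $z$ of $t$, so regret there is at least
\[
(3-z)_+^2\ge5-2z=1-\tfrac12(z^2-4)+\tfrac12(z-2)^2 .
\]
Since $\E z^2=|x|^2+3$, expected regret under the prior is at least $1+\frac13\E(z-2)^2$. Also, for $n\ge3$,
\[
\E(z^2-4)^2=(|x|^2-1)^2+4\E(x\cdot t)^2\ge(|x|^2-1)^2+\frac{4|x|^2}n\ge\frac4n-\frac4{n^2}\ge\frac8{3n}.
\]
If $|x|\le2$, then $z+2<6$, so $\E(z-2)^2\ge2/(27n)$. If $|x|>2$, type $3\mathbf e$ alone contributes more than $4/3$ to expected regret. In both cases expected regret is at least $1+1/(41n)$. This holds for every $D$, and hence for every random delegation rule.
\end{proof}

\section{Appendix: General Preferences}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Fix a mechanism and a report. Let $y\in\mathcal A$ be the mean action, $\nu$ its total variance, $f$ expected burning, and $m$ the expected bonus. Type $t$ loses $c(y)+\sigma-t\cdot y$, where $\sigma=\E c(a)-c(y)+f-m$. Jensen's inequality gives
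\[
-m\le\sigma\le\kappa\nu+f-m .
\]
Regret is at least $|y-\theta|^2+\nu+f+\lambda m$.

Define unenvied outcomes and $\cU_v$ with this loss and with actions in $\mathcal A$. Let $D_v=\{a:(a,v)\in\cU_v\}$. The proof of Lemma~\ref{lem:round} goes through with one change. In the definition of $s_\omega$, the term $\omega(1-\omega)|x-y|^2$ is replaced by
\[
(1-\omega)c(y)+\omega c(x)-c(z_\omega).
\]
This term is continuous in $\omega$, vanishes at both endpoints, and is at least $\omega(1-\omega)|x-y|^2$. Nothing else about it was used. A minimizer over $\cU_v$ exists because $c$ is continuous and strongly convex. So whenever $\sigma\le v$, the agent has a best response $z\in D_v$ with $|z-y|^2\le v-\sigma$.

For (i), take $v=0$ and $\sigma=-m$. By Cauchy--Schwarz,
\[
|z-\theta|^2\le\bigl(|y-\theta|+\sqrt m\bigr)^2\le(1+1/\lambda)\bigl(|y-\theta|^2+\lambda m\bigr).
\]
Multiplying by $\kappa'$ gives the claim.

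For (ii), suppose regret is at most $V$ in every state. Then $\sigma\le\kappa V$, and we take $v=\kappa V$. This gives
\[
|z-\theta|\le\sqrt{V-\lambda m}+\sqrt{\kappa V+m},\qquad 0\le m\le V/\lambda .
\]
If $\lambda\ge1$, the right side is nonincreasing in $m$, so it is at most $(1+\sqrt\kappa)\sqrt V$. For any $\lambda$, it is at most $\bigl(1+\sqrt{\kappa+1/\lambda}\bigr)\sqrt V$. Squaring and multiplying by $\kappa'$ completes the proof.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}\small
\item Alonso, R., T. Gan, and J. Hu (2026). Robust delegation. arXiv:2612.19784.
\item Alonso, R., and N. Matouschek (2008). Optimal delegation. \emph{Review of Economic Studies} 75.
\item Amador, M., and K. Bagwell (2013). The theory of optimal delegation with an application to tariff caps. \emph{Econometrica} 81.
\item Aurenhammer, F. (1987). Power diagrams: properties, algorithms and applications. \emph{SIAM Journal on Computing} 16.
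\item Chen, Y.-C., W. He, J. Li, and Y. Sun (2019). Equivalence of stochastic and deterministic mechanisms. \emph{Econometrica} 87.
\item Edelsbrunner, H. (1999). Deformable smooth surface design. \emph{Discrete \& Computational Geometry} 21.
\item Frankel, A. (2016). Delegating multiple decisions. \emph{American Economic Journal: Microeconomics} 8.
\item Goltsman, M., J. H\"orner, G. Pavlov, and F. Squintani (2009). Mediation, arbitration and negotiation. \emph{Journal of Economic Theory} 144.
\item He, W., F. Li, J. Li, T. McGovern, J. B. Napp, H. Ye, and W. Zheng (2026). Delegation without priors. arXiv:2609.35156.
\item Holmstr\"om, B. (1984). On the theory of delegation. In M. Boyer and R. Kihlstrom (eds.), \emph{Bayesian Models in Economic Theory}. North-Holland.
\item Jackson, M. O., and H. F. Sonnenschein (2007). Overcoming incentive constraints by linking decisions. \emph{Econometrica} 75.
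\item Kleiner, A. (2026). Optimal delegation in a multidimensional world. arXiv:2208.11835, version of September 2026.
\item Koessler, F., and D. Martimort (2012). Optimal delegation with multi-dimensional decisions. \emph{Journal of Economic Theory} 147.
\item Kov\'a\v{c}, E., and T. Mylovanov (2009). Stochastic mechanisms in settings without monetary transfers: the regular case. \emph{Journal of Economic Theory} 144.
\item Krishna, V., and J. Morgan (2008). Contracting for information under imperfect commitment. \emph{RAND Journal of Economics} 39.
\item Madar\'asz, K., and A. Prat (2017). Sellers with misspecified models. \emph{Review of Economic Studies} 84.
\item McGovern, T., J. B. Napp, and W. Zheng (2026). Prior-free delegation. arXiv:2609.31529.
\item Melumad, N. D., and T. Shibano (1991). Communication in settings with no transfers. \emph{RAND Journal of Economics} 22.
\end{list}

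\end{document}
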